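\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Volume growth, ends and $L^{m-1}$ curvature]{Volume growth, number of ends and the $L^{m-1}$ curvature of a complete minimal submanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

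\begin{abstract}
Let $P^m$, $m\ge3$, be a complete minimal submanifold of Euclidean or hyperbolic $n$-space with finite first Betti number. We prove that its volume growth $\Theta$ and its number of ends $\E$ satisfy
$\Theta^{2/(m-1)}\le \E^{2/(m-1)}+C(n)\,\tau^{2/(m-1)}$,
where $\tau$ is the lower linear growth rate of the integral of $\|B\|^{m-1}$ over extrinsic balls and $B$ is the second fundamental form. We assume neither properness nor any pointwise bound on $B$. In particular, $\int_P\|B\|^{m-1}<\infty$ implies $\Theta\le\E$, and then $P$ is totally geodesic if it has one end. In hyperbolic space both exponents, $m-1$ and $2/(m-1)$, are optimal. We also obtain area growth estimates for submanifolds of radially symmetric spaces which need not be minimal. In hyperbolic space they replace the known decay condition $\|B\|=O(e^{-2r})$ by the optimal one, $\|B\|=o(e^{-r})$.
\end{abstract}

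\maketitle

\section{Introduction}

How much volume can one end of a minimal submanifold carry? Let $\varphi:P^m\to\K^n(b)$ be a complete minimal immersion in the simply connected space form of curvature $b\le0$, with second fundamental form $B$ and with $\E(P)$ ends. Let $r$ be the ambient distance to a point $o$, and let $D_t=\{x\in P: r(\varphi(x))<t\}$. The volume growth of $P$ is
\[
\Theta(P)=\sup_{t>0}\frac{\Vol(D_t)}{\Vol(B^{b,m}_t)},
\]
where $B^{b,m}_t$ is a ball of radius $t$ in $\K^m(b)$. For $b=0$ and $m\ge3$, Anderson \cite{An2} showed that finite total curvature, $\int_P\|B\|^m<\infty$, implies
\begin{equation}\label{ends}
\Theta(P)\le\E(P),
\end{equation}
so that $P$ is a plane if it has one end. Q.~Chen \cite{Ch} proved the opposite inequality for all proper minimal submanifolds of $\R^n$, and obtained equality under a curvature decay condition.

In the hyperbolic space $\Hp^n$ of curvature $-1$, finite total curvature gives properness and finite topology \cite{Ol}. It also gives $\Theta(P)<\infty$, by a theorem of Lima, Mari, Montenegro and Vieira \cite{LMMV}. But it does not give \eqref{ends}, and the known sufficient conditions are pointwise. Kasue and Sugahara \cite{KS} proved Bernstein-type theorems under exponential decay of $B$. Gimeno and Palmer \cite{GP} proved \eqref{ends} for $\|B\|=o(e^{-2r})$, as a case of a theorem in radially symmetric spaces. Bessa, Gimeno and Palmer \cite{BGP} then allowed $\|B\|=O(e^{-2\rho})$, where $\rho$ is the intrinsic distance. For surfaces, a Chern--Osserman inequality bounds $\Theta$ by topology and a curvature integral \cite{CC}, and it is observed in \cite{LMMV} that no analogue was known in $\Hp^n$ for $m\ge3$.

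This leaves three questions.
\begin{enumerate}
\item What is the slowest decay of $B$ that implies \eqref{ends}?
\item Which curvature integral plays in $\Hp^n$ the role that total curvature plays in $\R^n$?
\item Is \eqref{ends} a case of an inequality which needs no decay at all?
\end{enumerate}

The answer to the first question in $\Hp^n$ is $\|B\|=o(e^{-r})$ (Corollary \ref{corpoint}). The other two are answered by the quantity
\[
\tau(P)=\liminf_{t\to\infty}\frac1t\int_{D_t}\|B\|^{m-1}\,d\mu ,
\]
which is scale invariant and independent of $o$. Our main result, Theorem \ref{main}, states that
\[
\Theta(P)^{\frac2{m-1}}\le\E(P)^{\frac2{m-1}}+C(n)\,\tau(P)^{\frac2{m-1}}
\]
whenever $m\ge3$ and the first Betti number $b_1(P)$ is finite. We state its two principal consequences first.

\begin{theorem}\label{hyp}
Let $\varphi:P^m\to\Hp^n$, $m\ge3$, be a complete minimal immersion with $\E(P)$ and $b_1(P)$ finite. Suppose that $\int_P\|B\|^{m-1}d\mu<\infty$, or only that $\tau(P)=0$. Then:
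\begin{enumerate}
\item $\varphi$ is proper and $\Theta(P)\le\E(P)$.
\item If $P$ has one end, it is totally geodesic.
\end{enumerate}
The inequality and assertion (2) both fail if we assume instead that $\int_P\|B\|^pd\mu<\infty$ for every $p>m-1$.
\end{theorem}

\begin{theorem}\label{euc}
Let $\varphi:P^m\to\R^n$, $m\ge3$, be a complete minimal immersion with $\E(P)$ and $b_1(P)$ finite and $\tau(P)=0$. Then:
\begin{enumerate}
\item $\varphi$ is proper and $\Theta(P)=\E(P)$.
\item If $P$ has one end, it is an affine $m$-plane.
\end{enumerate}
\end{theorem}

Theorems 1.1 and 1.2 of \cite{GP} are special cases (Remark \ref{compare}). The proofs in \cite{GP,BGP} apply Bishop's theorem to $\partial D_t$, and for this they need pointwise curvature bounds. The exponent $m-1$ is below the scale-critical exponent $m$, so the usual small-energy estimates provide no such bounds here.

We use two other tools. First, Morse theory bounds the volume of a closed $k$-dimensional submanifold of a sphere by its number of components and the $L^k$ norm of its trace-free second fundamental form. Averaging critical points of height functions is the method of Chern and Lashof \cite{CL}. It was used index by index in \cite{SX1,OV}, and recently by Zhou \cite{Zh} to bound $\E(P)$ from above by the total curvature. Second, $P$ may be nearly tangent to the distance spheres exactly where its curvature concentrates. To avoid this we cut $P$ by random convex hypersurfaces, chosen so that on average no volume is lost.

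\subsection{Outline}
Section \ref{prelim} contains the notation, the monotonicity formula, a topological lemma and the inequality for closed submanifolds. The main theorems are stated in Section \ref{results}. Their corollaries and the sharpness statements are in Section \ref{cors}. Sections \ref{proofmain} and \ref{proofmodel} prove the main theorems, and Section \ref{proofcors} proves the remaining statements.

\section{Preliminaries}\label{prelim}

Throughout, $P$ is connected, complete, non-compact and without boundary. We put
\[
k=m-1\ge2,\qquad V_0=\Vol(S^k),
\]
where $S^k$ is the unit sphere. Betti numbers are taken over $\R$. Norms of tensors are Hilbert--Schmidt norms, and a superscript $\circ$ denotes the trace-free part. Mean curvature vectors are normalized. The letter $C$ denotes positive constants depending only on $n$.

\subsection{The extrinsic distance in a model space}
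A model space $M^n_w$ is $\R^n$ with a smooth metric $dr^2+w(r)^2g_{S^{n-1}}$ and centre $o$. The choices $w=r$ and $w=\sinh r$ give $\R^n$ and $\Hp^n$. We write
\[
\eta=\frac{w'}{w},\qquad \Vol(S^w_t)=V_0w(t)^k,\qquad \Vol(B^w_t)=V_0\int_0^tw^k,
\]
and $q_w(t)=\Vol(B^w_t)/\Vol(S^w_t)$. The model is \emph{balanced from below} if $mq_w\eta\ge1$. This holds for $\R^n$ and $\Hp^n$. We define $\Theta(P)$ in $M^n_w$ by using $\Vol(B^w_t)$.

Given an immersion $\varphi:P\to M^n_w$, let $\nabla r$ and $\nabla^\perp r$ be the tangential and normal parts of the ambient gradient of $r$. On $P$,
\begin{equation}\label{hess}
\Hess r=\eta\,(g-dr\otimes dr)+\langle B,\nabla^\perp r\rangle .
\end{equation}
Let $t$ be a regular value of $r$, and let $\nu=\nabla r/|\nabla r|$. The second fundamental form of $\Sigma=\partial D_t$ in $M^n_w$ is the restriction to $T\Sigma$ of
\[
B-|\nabla r|^{-1}\big(\eta g+\langle B,\nabla^\perp r\rangle\big)\nu .
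\]
The distance sphere containing $\Sigma$ is umbilic, and it is isometric to the sphere of radius $w(t)$ in $\R^n$. So we may regard $\Sigma$ as a submanifold of $\R^n$ without changing its trace-free second fundamental form. Its second fundamental form $A$ and mean curvature vector $H$ in $\R^n$ then satisfy
\begin{equation}\label{slice}
|H|\ge \frac1{w(t)},\qquad
|A^\circ|^2\le\|B^\circ\|^2\Big(1+\frac{|\nabla^\perp r|^2}{|\nabla r|^2}\Big)=\frac{\|B^\circ\|^2}{|\nabla r|^2}.
\end{equation}

\subsection{Monotonicity}
Let $\varphi$ be minimal and let $M^n_w$ be balanced from below. We use the monotonicity formula in terms of the positive Radon measure on $P$
\[
\theta=V_0\sum_{\varphi(x)=o}\delta_x+m\,\eta\,w^{-k}|\nabla^\perp r|^2\,\mu ;
\]
compare \cite{An1,LMMV}. Let $\pi:M^n_w\setminus\{o\}\to S^{n-1}$ be the radial projection. For a hypersurface $\Sigma\subset P$ missing $\varphi^{-1}(o)$, let $\alpha$ be the measure on $\Sigma$ obtained by pulling back $k$-dimensional volume under $\pi\circ\varphi$. Part (1) below is the familiar comparison with a cone, as in \cite{EWW}.

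\begin{lemma}\label{mono}
\begin{enumerate}
\item If $\Omega\subset P$ is a compact smooth domain with $o\notin\varphi(\partial\Omega)$ and outer conormal $\nu$, then
\[
\theta(\Omega)=\int_{\partial\Omega}w^{-k}\langle\nabla r,\nu\rangle\le\alpha(\partial\Omega).
\]
\item If all components of the sets $\{r\le t\}$ are compact, then $V_0\Theta(P)\le\theta(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{hess}, $\dv(w^{-k}\nabla r)=m\eta w^{-k}|\nabla^\perp r|^2$. The flux of this field through a small sphere about a point of $\varphi^{-1}(o)$ tends to $V_0$. The Jacobian of $\pi$ on $\partial\Omega$ is $w^{-k}(1-|\nabla^{\partial\Omega}r|^2)^{1/2}$, which is at least $w^{-k}\langle\nabla r,\nu\rangle$. This proves (1).

Next, $\dv(q_w\nabla r)=|\nabla r|^2+mq_w\eta|\nabla^\perp r|^2\ge1$. Integrate over each component of $\{r\le t\}$, for $t$ regular, and use (1). We get $\Vol(D_t)\le q_w(t)w(t)^k\theta(D_t)$. This proves (2), because regular values are dense.
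\end{proof}

We also use two standard properties of complete minimal submanifolds of $\K^n(b)$, $b\le0$. A compact domain is mapped into the convex hull of the image of its boundary. Intrinsic unit balls have volume at least that of the unit ball of $\R^m$. By the second property, $\Theta(P)<\infty$ implies that $\varphi$ is proper.

\subsection{Counting boundary components}

\begin{lemma}\label{top}
Let $\varphi:P\to\K^n(b)$ be minimal, with $\E(P)$ and $b_1(P)$ finite. Fix a compact set $K_0\subset P$ containing loops which generate $H_1(P;\R)$. Let $\mathcal C$ be a smooth compact convex body whose boundary is transversal to $\varphi$, and let $\Omega$ be a component of $\varphi^{-1}(\mathcal C)$. Suppose that every component of $\partial\Omega$ is compact. Then $b_0(\partial\Omega)\le\E(P)+b_1(P)$. If $K_0$ lies in the interior of $\Omega$, then $b_0(\partial\Omega)\le\E(P)$.
\end{lemma}

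\begin{proof}
Let $U_j$ be the components of $P\setminus\Omega$, and let $n_j=b_0(\partial U_j)$. Form the graph $G$ whose vertices are $\Omega$ and the $U_j$, with one edge for each component of $\partial\Omega$. Thin collars of these components define a map $P\to G$ which is onto on first homology. Hence $\sum_j(n_j-1)=b_1(G)\le b_1(P)$. If $K_0$ lies in the interior of $\Omega$, the map can be taken constant on $K_0$, and then $b_1(G)=0$.

In particular each $\partial U_j$ is compact. No $U_j$ is relatively compact, since otherwise the convex hull property would give $\varphi(U_j)\subset\mathcal C$ and hence $U_j\subset\Omega$. So there are at most $\E(P)$ sets $U_j$, and $\sum_j n_j\le\E(P)+b_1(G)$.
\end{proof}

\subsection{An inequality for closed submanifolds}

\begin{proposition}\label{morse}
Let $\Sigma^k$, $k\ge2$, be a closed manifold immersed in $\R^n$, with second fundamental form $A$ and volume measure $\sigma$. Let $Q$ be any Riemannian metric on $\Sigma$, and let $\det Q$ be its determinant relative to the induced metric. Put $H=\frac1k\operatorname{tr}_QA$ and $A^\circ=A-Q\otimes H$. Then
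\[
\Big(\int_\Sigma|H|^k\det Q\,d\sigma\Big)^{2/k}\le\big(V_0\,b_0(\Sigma)\big)^{2/k}+C_k\Big(\int_\Sigma|A^\circ|_Q^k\det Q\,d\sigma\Big)^{2/k},
\]
where $C_k$ depends only on $k$. If $k=2$ and $Q$ is the induced metric, one can take $C_2=\frac12$.
\end{proposition}

\begin{proof}
For a symmetric $k\times k$ matrix $S$, put $\Phi(S)=\det S$ if $S$ has at most one negative eigenvalue, and $\Phi(S)=0$ otherwise.

For almost every $v\in\R^n$ the height function $\langle v,\cdot\rangle$ is a Morse function on $\Sigma$. If $N_i(v)$ is its number of critical points of index $i$, the Morse inequalities give $N_0-N_1\le b_0(\Sigma)$. A point is critical when $v$ is normal there, and the Hessian is then $A_v=\langle A,v\rangle$. The map $(x,\xi)\mapsto\xi$ from the normal bundle to $\R^n$ has Jacobian $|\det A_\xi|$. Integrate in $v$ against the standard Gaussian measure. The area formula gives
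\begin{equation}\label{count}
(2\pi)^{-k/2}\int_\Sigma\Ex\,\Phi(A_\xi)\,d\sigma\le b_0(\Sigma),
\end{equation}
where $\xi$ is a standard Gaussian vector in the normal space.

We have $\Phi(A_\xi)=\det Q\cdot\Phi(aI+S)$, where $a=\langle H,\xi\rangle$ and $S$ is the trace-free matrix of $A^\circ_\xi$ in a $Q$-orthonormal frame. We claim that
\[
|\Phi(aI+S)-a_+^k|\le c_k\big(|a|^{k-2}|S|^2+|S|^k\big).
\]
If $|a|\le2|S|$, both terms on the left are $O(|S|^k)$. If $a<-2|S|$, both vanish, because $k\ge2$. If $a>2|S|$, expand the determinant and use $\operatorname{tr}S=0$. This proves the claim.

Now $(2\pi)^{-k/2}\,\Ex\, a_+^k=|H|^k/V_0$, and $\Ex|S|^k\le c_k'|A^\circ|_Q^k$. Let $X$ and $Y$ be the squares of the norms of $|H|$ and $|A^\circ|_Q$ in $L^k(\det Q\,d\sigma)$. By \eqref{count} and H\"older's inequality,
\[
X^{k/2}\le V_0b_0(\Sigma)+c_k''\big(X^{k/2-1}Y+Y^{k/2}\big).
\]
If $X\le\max\{(V_0b_0(\Sigma))^{2/k},Y\}$, the proposition holds with $C_k=1$. Otherwise divide by $X^{k/2-1}$ to get $X\le(V_0b_0(\Sigma))^{2/k}+2c_k''Y$.

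The last assertion follows from the Gauss--Bonnet theorem, since the Gauss curvature is $|H|^2-\frac12|A^\circ|^2$ and $\chi(\Sigma)\le2b_0(\Sigma)$.
\end{proof}

\begin{corollary}\label{convex}
Let $P^m$ be immersed in $\R^n$ with second fundamental form $\tilde B$. Let $F$ be a smooth function on $\R^n$ with $\frac12I\le D^2F\le\frac32I$. Let $\Sigma$ be a compact union of components of a regular level set of $F|_P$. Put $Q=D^2F|_{T\Sigma}$. Let $u$ be the length of the tangential part of $DF$ along $P$, and let $z$ be its normal part. Then
\[
\Big(\int_\Sigma\frac{\det Q}{|DF|^k}\Big)^{2/k}\le\big(V_0b_0(\Sigma)\big)^{2/k}+C\Big(\int_\Sigma\big(|\tilde B|_\Sigma+u^{-1}|\tilde B_z|_\Sigma\big)^k\Big)^{2/k},
\]
where $|\cdot|_\Sigma$ is the norm of the restriction to $T\Sigma$.
\end{corollary}

\begin{proof}
Here $A=\tilde B-u^{-1}(Q+\tilde B_z)\nu$, where $\nu$ is the direction of the gradient of $F|_P$. So $\langle A,DF\rangle=-Q$, and therefore $|H|\ge1/|DF|$. The term $u^{-1}Q\,\nu$ does not contribute to $A^\circ$. Apply Proposition \ref{morse}.
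\end{proof}

\section{Main Results}\label{results}

\begin{theorem}\label{main}
There is a constant $C=C(n)$ with the following property. Let $\varphi:P^m\to\K^n(b)$, $b\le0$, $m\ge3$, be a complete minimal immersion with $b_1(P)<\infty$. Then, for every centre $o$,
\begin{equation}\label{mainineq}
\Theta(P)^{\frac2{m-1}}\le\E(P)^{\frac2{m-1}}+C\,\tau(P)^{\frac2{m-1}} .
\end{equation}
In particular, $\varphi$ is proper if $\E(P)$ and $\tau(P)$ are finite.
\end{theorem}

If $P$ is uniformly transversal to the large distance spheres, the argument is much shorter. It then applies in every model space, and minimality is not needed.

\begin{theorem}\label{model}
Let $\varphi:P^m\to M^n_w$, $m=k+1\ge3$, be a proper immersion with $a:=\liminf_{r\to\infty}|\nabla r|>0$. Put
\[
\mathcal G(t)=\frac{\Vol(\partial D_t)}{\Vol(S^w_t)},\qquad
\beta=\frac1a\limsup_{r\to\infty}w(r)\|B^\circ\|,\qquad
\tau^\circ=\liminf_{t\to\infty}\frac1t\int_{D_t}\|B^\circ\|^k d\mu.
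\]
Then $\E(P)$ is finite, and:
\begin{enumerate}
\item If $\beta^2<4(k-1)/k$, then
\[
\limsup_{t\to\infty}\mathcal G(t)\le\E(P)\Big(1-\frac{k\beta^2}{4(k-1)}\Big)^{-k/2}.
\]
\item With $C_k$ as in Proposition \ref{morse}, and $C_2=\frac12$,
\[
\liminf_{t\to\infty}\mathcal G(t)^{2/k}\le\E(P)^{2/k}+C_k\Big(\frac{\tau^\circ}{a^{k-1}V_0}\Big)^{2/k}.
\]
\item If $\varphi$ is minimal and $M^n_w$ is balanced from below, then $\Theta(P)\le\liminf_{t\to\infty}\mathcal G(t)$.
\end{enumerate}
The hypothesis $a>0$ holds, with $a\ge\sqrt{1-c^2}$, whenever $w\to\infty$, $w'>0$ for large $r$, and $c:=\limsup_{r\to\infty}\|B\|/\eta<1$.
\end{theorem}

\begin{remark}\label{compare}
Under the hypotheses of Theorems 1.1 and 1.2 of \cite{GP} we have $c=0$ and $w\|B\|\to0$. So $P$ has finite topology, $|\nabla r|\to1$ and $\mathcal G$ is bounded at infinity. The coarea formula then gives $\tau(P)=0$. Thus those results are contained in Theorems \ref{hyp} and \ref{euc}.
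\end{remark}

\begin{remark}
Two points are not settled here. We do not determine the best constant in \eqref{mainineq}, except in the situation of Corollary \ref{cor3}. We also do not remove the hypothesis $b_1(P)<\infty$. It is automatic under the pointwise conditions of \cite{GP,BGP} and under finite total curvature. Pacard \cite{Pa} constructed periodic minimal hypersurfaces in which two sheets are joined by a row of small necks. They suggest that \eqref{mainineq} is false without this hypothesis, but we do not prove that.
\end{remark}

\section{Corollaries}\label{cors}

Theorems 3.4 and 3.5 of \cite{GP} assume that $ww'\|B\|\to0$. For the asymptotic bound the factor $w'$ can be dropped, and only the trace-free part of $B$ has to decay at the resulting rate.

\begin{corollary}\label{cormodel}
Let $\varphi:P^m\to M^n_w$, $m\ge3$, be a proper immersion, where $w'\ge d>0$ for large $r$. Suppose that $\limsup_{r\to\infty}\|B\|/\eta<1$ and that $w\|B^\circ\|\to0$. Then $\limsup_{t\to\infty}\mathcal G(t)\le\E(P)<\infty$. If also $\varphi$ is minimal and $M^n_w$ is balanced from below, then $\Theta(P)\le\E(P)$.
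\end{corollary}

\begin{corollary}\label{corpoint}
Let $\varphi:P^m\to\Hp^n$, $m\ge3$, be a complete immersion such that $e^{r}\|B\|\to0$ at infinity in $P$. Then $\limsup_{t\to\infty}\mathcal G(t)\le\E(P)<\infty$. If $\varphi$ is minimal, then $\Theta(P)\le\E(P)$.
\end{corollary}

For the rigidity of one-ended submanifolds under pointwise decay we refer to \cite[Theorem A]{KS}. In dimension three we obtain a Chern--Osserman inequality with an explicit constant.

\begin{corollary}\label{cor3}
Let $\varphi:P^3\to\K^n(b)$ be a proper minimal immersion with $|\nabla r|\to1$ at infinity, for instance one with $b<0$ and $\int_P\|B\|^3d\mu<\infty$. Then
\[
\Theta(P)\le\E(P)+\frac{\tau(P)}{8\pi}.
\]
\end{corollary}

The last statement collects the examples which show that these results are sharp.

\begin{proposition}\label{sharp}
\begin{enumerate}
\item For each $m\ge3$ there are constants $c_1,c_2>0$ and, for small $\eps>0$, proper minimal hypersurfaces $P_\eps\subset\Hp^{m+1}$ diffeomorphic to $\R^m$, such that
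\[
\Theta(P_\eps)\ge1+c_1\eps^2,\qquad\tau(P_\eps)\le c_2\eps^{m-1},\qquad\limsup_{r\to\infty}e^r\|B\|\le c_2\eps,
\]
and $\int_{P_\eps}\|B\|^pd\mu<\infty$ for all $p>m-1$. Hence the order $\tau^{2/(m-1)}$ in \eqref{mainineq} is optimal as $\tau\to0$, and so is the decay rate in Corollary \ref{corpoint}.
\item For each $m\ge3$ there are two-ended minimal immersions in $\R^{m+2}$ with $b_1=1$, for which $\Theta$ is arbitrarily large and $\tau/\Theta$ is a fixed positive number. Hence the order of \eqref{mainineq} is also optimal as $\tau\to\infty$.
\item Equality holds in Corollary \ref{cor3} for an immersion in $\R^6$ with $\tau>0$.
\item Theorem \ref{main} is false for $m=2$.
\end{enumerate}
\end{proposition}

\section{Proof of Theorem \ref{main}}\label{proofmain}

By scaling we take $b\in\{0,-1\}$. We may assume that $\E=\E(P)$ and $\tau=\tau(P)$ are finite. Then $\int_{D_t}\|B\|^kd\mu<\infty$ for all $t$.

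\subsection{The components of extrinsic balls are compact}
For minimal submanifolds with Ricci curvature bounded below, the next lemma is due to Cheung and Leung \cite{CLe}. Our proof uses the weighted geodesics of Shen and Ye \cite{SY}; see also \cite{AX}.

\begin{lemma}\label{compact}
A complete connected manifold $\Sigma^k$, $k\ge2$, immersed in a round sphere with $\int_\Sigma|A^\circ|^k<\infty$, is compact.
\end{lemma}

\begin{proof}
Take the sphere to be the unit sphere of $\R^n$, and let $H$ be the mean curvature vector in $\R^n$, so that $|H|\ge1$. Suppose that $\Sigma$ is not compact. We use the Michael--Simon inequality \cite{MS},
\[
\|f\|_{k/(k-1)}\le C\int_\Sigma(|\nabla f|+|H||f|),\qquad f\in C^\infty_c(\Sigma).
\]

Let $k=2$. The Gauss curvature $|H|^2-\frac12|A^\circ|^2$ has integrable negative part, so it is integrable by Huber's theorem \cite{Hu}. Thus $\int|H|^2<\infty$, and the area is finite. Outside a compact set, the term with $H$ in the Michael--Simon inequality can be absorbed. The resulting Sobolev inequality bounds the area of distant unit balls from below. This is a contradiction.

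Let $k\ge3$. For a unit vector $e$, the Gauss equation reads
\begin{equation}\label{ric}
\Ric(e,e)=(k-1)|H|^2+(k-2)\langle H,A^\circ(e,e)\rangle-|A^\circ(e,\cdot)|^2 .
\end{equation}
So $\Ric\ge V:=\frac12|H|^2-C|A^\circ|^2$. Put $\gamma=1/(2k)$. The Michael--Simon inequality implies $\|f\|_{2k/(k-2)}^2\le C\int(|\nabla f|^2+|H|^2f^2)$. By H\"older's inequality there is therefore a compact set $K$ such that
\[
\int_\Sigma\big(\gamma|\nabla f|^2+Vf^2\big)\ge\frac14\int_\Sigma f^2\qquad\text{for } f\in C^\infty_c(\Sigma\setminus K).
\]
Choose a closed intrinsic ball of radius $\ell>\pi\sqrt{8k}$ disjoint from $K$. Let $\phi>0$ be the first Dirichlet eigenfunction of $-\gamma\Delta+V$ on a slightly larger domain. Then $h=\gamma\log\phi$ satisfies $\Delta h\le V-\frac14-2k|\nabla h|^2$.

Take a curve which minimizes $\int e^hds$ from the centre of the ball to its boundary. Its length is at least $\ell$, and its unit tangent $T$ satisfies $\nabla_TT=(\nabla h)^\perp$. Sum the second variation over the fields $\psi e_i$, where $e_1,\dots,e_{k-1}$ is a parallel orthonormal frame of its normal bundle and $\psi$ vanishes at the endpoints. Using $\Hess h(T,T)=h''-|(\nabla h)^\perp|^2$, we get
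\[
0\le\int e^h\Big((k-1)\psi'^2+\big(\Delta h-h''-\Ric(T,T)\big)\psi^2\Big)ds .
\]
Put $\psi=e^{-h/2}\zeta$ and integrate by parts:
\begin{align*}
\frac14\int\zeta^2&\le\int\Big((k-1)\big(\zeta'-\tfrac12h'\zeta\big)^2+2h'\zeta\zeta'-2k\,h'^2\zeta^2\Big)
\le2k\int\zeta'^2 .
\end{align*}
So the length is at most $\pi\sqrt{8k}$, a contradiction.
\end{proof}

\begin{lemma}\label{components}
The preimage under $\varphi$ of any compact set has compact components.
\end{lemma}

\begin{proof}
Write $r_y$ for the ambient distance to $y$. Call the closed ball of centre $y$ and radius $s$ \emph{admissible} if $s$ is a regular value of $r_y$ on $P$ and
\[
\int_{\{r_y=s\}}\|B\|^k|\nabla r_y|^{-k}<\infty .
\]
Almost every ball is admissible. Indeed, by the coarea formula, the integral of this quantity over $s\in[s_1,s_2]$ is at most $\int_{\{s_1\le r_y\le s_2\}}\|B\|^k|\nabla r_y|^{1-k}d\mu$. Integrate over $y$ in a bounded set, using polar coordinates centred at $\varphi(x)$. The result is finite, because $\int_{S^{n-1}}|v^T|^{1-k}dv<\infty$ when $v^T$ is the projection of $v$ to an $m$-plane.

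By \eqref{slice} and Lemmas \ref{compact} and \ref{top}, every component of the preimage of an admissible ball has compact boundary. Suppose that one such component is not compact. Since $\E<\infty$, it contains a closed smooth domain $W$ with compact boundary and exactly one end. Let $\Lambda$ be the set of limits of $\varphi(x_j)$ along divergent sequences $x_j\in W$. It is compact and non-empty.

Take $y_0\notin\Lambda$ and a point $p\in\Lambda$ farthest from $y_0$. Let $y$ lie beyond $y_0$ on the ray from $p$ through $y_0$. Then $p$ is the only point of $\Lambda$ farthest from $y$. We claim that $\Lambda=\{p\}$.

Let $N$ be an admissible ball containing $p$ in its interior. Choose $s<r_y(p)$ so that $\Lambda\cap\{r_y\ge s\}\subset\operatorname{int}N$. Then the set
\[
K=\partial W\cup\{x\in W: r_y(x)\ge s,\ \varphi(x)\notin\operatorname{int}N\}
\]
is compact. Take a divergent sequence $x_j\in W$ with $\varphi(x_j)\to p$. For large $j$, let $\Omega_j$ be the component of $\varphi^{-1}(N)$ containing $x_j$. If $\Omega_j$ were compact and disjoint from $K$, we would have $r_y<s$ on $\partial\Omega_j$ and $r_y(x_j)>s$, against the convex hull property. So each $\Omega_j$ is non-compact or meets $K$.

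Only finitely many components of $\varphi^{-1}(N)$ meet $K$. Hence some component has non-compact intersection with $W$. Its boundary is compact and $W$ has one end, so it contains all of $W$ outside a compact set. Thus $\Lambda\subset N$. As $N$ can be arbitrarily small, the claim follows.

So $r_p\to0$ at infinity in $W$. We may assume that $p\notin\varphi(\partial W)$. We have $\dv(w(r_p)\nabla r_p)=mw'(r_p)\ge m$. Integrate over the compact set $W\cap\{r_p\ge s\}$, for small regular values $s$. The boundary term on $\{r_p=s\}$ is negative, so
\[
m\Vol(W\cap\{r_p\ge s\})\le\int_{\partial W}w(r_p).
\]
Letting $s\to0$ gives $\Vol(W)<\infty$. This contradicts the lower bound for the volume of intrinsic unit balls. Since every compact set lies in an admissible ball, the lemma is proved.
\end{proof}

\subsection{Reduction to random slices}
In the next proposition $\Ex$ denotes expectation.

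\begin{proposition}\label{random}
For each large $t$ there are a random smooth compact convex body $\mathcal C\subset\K^n(b)$, a measure $\lambda$ on $\Sigma=\varphi^{-1}(\partial\mathcal C)$, and a random variable $Y\ge0$ with the following properties.
\begin{enumerate}
\item[(a)] $\mathcal C$ contains the ball of radius $t/2$ about $o$. Almost surely, $\partial\mathcal C$ is transversal to $\varphi$ and $C^{-1}\alpha\le\lambda\le C\alpha$ on $\Sigma$.
\item[(b)] For every compact union $\Sigma'$ of components of $\Sigma$,
\[
\lambda(\Sigma')^{2/k}\le(V_0b_0(\Sigma'))^{2/k}+CY^{2/k}.
\]
\item[(c)] $\liminf_{t\to\infty}\Ex Y\le C\tau$.
\item[(d)] If $\theta(P)<\infty$, then $\Ex\lambda(\Sigma)\to\theta(P)$ and $\Ex\alpha(\Sigma)\to\theta(P)$ as $t\to\infty$.
\end{enumerate}
\end{proposition}

Assume this for the moment. Let $K\supset K_0$ be compact and connected, with $K_0$ as in Lemma \ref{top}. For large $t$, let $\Omega$ be the component of $\varphi^{-1}(\mathcal C)$ containing $K$. It is compact by Lemma \ref{components}, and $b_0(\partial\Omega)\le\E$ by Lemma \ref{top}. Lemma \ref{mono} and property (b) give
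\begin{equation}\label{two}
\theta(K)\le\alpha(\partial\Omega),\qquad
\lambda(\partial\Omega)\le\big((V_0\E)^{2/k}+CY^{2/k}\big)^{k/2}.
\end{equation}
By (a), $\theta(K)\le C(\E+Y)$. Take expectations, use (c), and let $K$ exhaust $P$. We find that $\theta(P)<\infty$. By Lemma \ref{mono}, $\Theta(P)<\infty$, so $\varphi$ is proper.

Now (d) is available. By (a) and \eqref{two},
\[
\lambda(\Sigma)\le\big((V_0\E)^{2/k}+CY^{2/k}\big)^{k/2}+C\big(\alpha(\Sigma)-\theta(K)\big).
\]
Take expectations, using Minkowski's inequality in $L^{k/2}$. Then let $t\to\infty$ along a sequence which realizes the lower limit in (c). This gives
\[
\theta(P)\le\big((V_0\E)^{2/k}+C\tau^{2/k}\big)^{k/2}+C\big(\theta(P)-\theta(K)\big).
\]
Letting $K$ exhaust $P$, we obtain
\begin{equation}\label{thetaineq}
\big(\theta(P)/V_0\big)^{2/k}\le\E^{2/k}+C\tau^{2/k}.
\end{equation}
Together with Lemma \ref{mono}, this proves Theorem \ref{main}.

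It remains to prove Proposition \ref{random}. The slice $\Sigma$ will lie in the annulus $\A_t\subset P$ given by $t/2\le r\le3t$ if $b=0$, and by $t-1\le r\le t$ if $b=-1$. In both cases transversality follows from Sard's theorem.

If $\theta(P)<\infty$, then $\theta(\A_t)\to0$. Also $\theta(D_\rho)=w^{-k}\int_{\partial D_\rho}|\nabla r|$ for almost every $\rho$. So the definition of $\theta$ and the coarea formula show that
\begin{equation}\label{annulus}
\int_{\A_t}\eta w^{-k}|\nabla^\perp r|^2d\mu\to0,\qquad
\int_{\A_t}\eta w^{-k}d\mu=O(1),\qquad
\int_{\A_t}\eta w^{-k}|\nabla^\perp r|\,d\mu\to0 .
\end{equation}
The third statement follows from the first two by the Cauchy--Schwarz inequality.

\subsection{Random slices in Euclidean space}
Let $o=0$. Choose $M$ uniformly among the symmetric matrices with $\frac12I\le M\le\frac32I$, and put $L=M^{1/2}$. Choose $s$ uniformly in $[t,2t]$, independently of $M$. Let $\mathcal C=\{|Lx|\le s\}$, and let $\lambda$ be the pull-back to $\Sigma$ of $k$-dimensional volume under $\pi\circ L$. The maps $\pi\circ L$ are uniformly bi-Lipschitz on $S^{n-1}$, so (a) holds.

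Apply Corollary \ref{convex} to the immersion $L\circ\varphi$ and to $F=\frac12|x|^2$. The second fundamental form of $L\circ\varphi$ has norm at most $C\|B\|$. The gradient of $F$ along it has length comparable to $u:=|(Mx)^T|$, where $(\cdot)^T$ is the projection to $T_xP$. Thus (b) holds with
\[
Y=\int_\Sigma\|B\|^k(r/u)^k\,d\sigma .
\]
The random vector $Mx/|x|$ is bounded and has density at most $C$ in $\R^n$. So its projection to $T_xP$ has density at most $C$. Since $k-1<m$, it follows that $\Ex(r/u)^{k-1}\le C$. As $|\nabla|Lx||=u/|Lx|$, the coarea formula gives
\[
\Ex Y\le\frac Ct\int_{\A_t}\|B\|^k\,\Ex(r/u)^{k-1}d\mu\le\frac Ct\int_{\A_t}\|B\|^kd\mu .
\]
This proves (c).

For (d), the coarea formula gives
\[
\Ex\lambda(\Sigma)=\frac1t\int_P\Ex\Big[\mathbf 1_{\{t\le|Lx|\le2t\}}\,j(L,x/r,T_xP)\Big]r^{-k}d\mu .
\]
Here $j(L,y,T)$ is the norm of the vector-valued $m$-form $d|Lx|\wedge\Lambda^kd(\pi\circ L)$ at the unit vector $y$, evaluated on the $m$-plane $T$. It is bounded and uniformly Lipschitz in $T$.

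The plane $T_xP$ is within $C|\nabla^\perp r|$ of an $m$-plane containing $x$. The pairs $(y,T)$ with $y\in T$ form a single $O(n)$-orbit, and the law of $L$ is invariant under conjugation. So the expectation in the integrand equals $G(r/t)+O(|\nabla^\perp r|)$. Here $G$ is a bounded function, supported in $[\frac12,3]$, which does not depend on $P$ or $t$. By \eqref{annulus},
\begin{align*}
\Ex\lambda(\Sigma)&=\frac1t\int_PG(r/t)\,r^{-k}|\nabla r|^2d\mu+o(1)\\
&=\frac1t\int_0^\infty G(\rho/t)\,\theta(D_\rho)\,d\rho+o(1)\ \longrightarrow\ \theta(P)\int_0^\infty G .
\end{align*}
When $P$ is an $m$-plane through $0$, we have $\lambda(\Sigma)=V_0=\theta(P)$ for all $L$ and $s$. Hence $\int G=1$. The same argument, with $\pi$ in place of $\pi\circ L$, applies to $\alpha$.

\subsection{Random slices in hyperbolic space}
We use the Klein model, centred at $o$. This is the unit ball of $\R^n$ with the metric
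\[
g=\frac{|dx|^2}{\varrho}+\frac{\langle x,dx\rangle^2}{\varrho^2},\qquad\varrho=1-|x|^2=\frac1{\cosh^2r}.
\]
Its convex sets are the Euclidean convex sets. In this subsection $\langle\cdot,\cdot\rangle$, lengths of vectors in $\R^n$, and the projections $(\cdot)^T$, $(\cdot)^\perp$ along $P$ are Euclidean. So are the objects marked with a tilde. The quantities $\|B\|$, $\mu$, $|\nabla r|$ and $|\nabla^\perp r|$ remain hyperbolic.

Put $u_0=|x^T|$ and $q=(\varrho+u_0^2)^{1/2}=(1-|x^\perp|^2)^{1/2}$. Restricting $g$ to $T_xP$, we find
\begin{equation}\label{klein}
d\mu=\varrho^{-(m+1)/2}q\,d\tilde\mu,\qquad
|\nabla r|=\frac{u_0}{|x|q},\qquad
\frac{\varrho}{q^2}=\varrho+|x|^2|\nabla^\perp r|^2 .
\end{equation}
The two metrics are projectively equivalent, so $\tilde B\equiv B$ modulo $TP$. The $g$-norm of the covector $\langle\xi,\cdot\rangle$ is $\sqrt\varrho\,N(\xi)$, where $N(\xi)=(|\xi|^2-\langle x,\xi\rangle^2)^{1/2}\le|\xi|$. Hence, for every Euclidean normal vector $\xi$,
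\begin{equation}\label{BB}
|\tilde B_\xi(X,X')|\le\sqrt\varrho\,N(\xi)\,\|B\|\,|X|_g|X'|_g .
\end{equation}

\smallskip\noindent\emph{The construction.}
Let $\eps=\cosh^{-2}t$. Let $\zeta_1,\dots,\zeta_n$ be independent and uniform in the complex disc of radius $1/(2n)$. Define real functions $W_i$ and $Z_i$ by
\[
W_i(x)-\sqrt{-1}\,Z_i(x)=\zeta_i\exp\big(\sqrt{-1}\,x_i/\sqrt\eps\big).
\]
For each fixed $x$, the pairs $(W_i,Z_i)$ are independent and uniform in that disc. Put $S=\sum_iW_i$ and $F=\frac12|x|^2+\eps S$. Then
\[
DF=x+\sqrt\eps\,Z,\qquad D^2F=I-\operatorname{diag}(W_i),\qquad|S|\le\tfrac12,\qquad|Z|\le1 .
\]
Choose $s$ uniformly in $[1,2]$, independently, and let $\mathcal C=\{F\le\frac12-s\eps\}$. On $\partial\mathcal C$ we have $\varrho=2\eps(s+S)\in[\eps,5\eps]$. So $\Sigma\subset\A_t$ for large $t$. With the notation of Corollary \ref{convex}, set
\[
d\lambda=\frac{\det Q}{|DF|^k}\,d\tilde\sigma,\qquad
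Y=\int_\Sigma\big(|\tilde B|_\Sigma+u^{-1}|\tilde B_z|_\Sigma\big)^kd\tilde\sigma .
\]
Then (b) is that corollary. For $X\in T\Sigma$ we have
\begin{equation}\label{tangent}
|\langle x,X\rangle|=\sqrt\eps\,|\langle Z,X\rangle|\le\sqrt\eps\,|X| .
\end{equation}
So $d\alpha=(1+O(\eps))d\tilde\sigma$. Also $|DF|=1+O(\sqrt\eps)$, and (a) follows.

Let $\chi$ be the indicator function of $\{1\le\varrho/(2\eps)-S\le2\}$. By the coarea formula, for $f\ge0$,
\begin{equation}\label{coarea}
\Ex\int_\Sigma f\,d\tilde\sigma=\frac1\eps\int_P\Ex[\chi fu]\,d\tilde\mu .
\end{equation}
These integrals, and the estimates below, involve only points with $\eps\le\varrho\le5\eps$.

\smallskip\noindent\emph{Proof of (c).}
By \eqref{tangent}, $|X|_g^2\le2|X|^2/\eps$ on $T\Sigma$. We have $N(x^\perp)=|x^\perp|q\le q$ and $\sqrt\eps\le q$. Since $z=x^\perp+\sqrt\eps Z^\perp$ and $u=|x^T+\sqrt\eps Z^T|$, we get $N(z)\le2q$ and $u\le2q$. Thus \eqref{BB} gives
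\[
|\tilde B|_\Sigma+u^{-1}|\tilde B_z|_\Sigma\le C\eps^{-1/2}\|B\|\,q/u .
\]

Next, $\Ex(q/u)^{k-1}\le C$. Indeed, if $u_0\ge2\sqrt\eps$, then $u\ge u_0/2$ and $q\le2u_0$. If $u_0<2\sqrt\eps$, then $q/u\le3\,|x^T/\sqrt\eps+Z^T|^{-1}$. In this case we use that $Z^T$ has density at most $C$ on $T_xP$, and that $k-1<m$.

Since $1+k/2=(m+1)/2$, formulas \eqref{coarea} and \eqref{klein} now give
\[
\Ex Y\le C\int_{\A_t}\|B\|^k\,\eps^{-(m+1)/2}q\,d\tilde\mu\le C\int_{\A_t}\|B\|^kd\mu .
\]
Averaging over the integers $t$ proves (c).

\smallskip\noindent\emph{Proof of (d).}
It is enough to show that $\Ex\int_\Sigma\det Q\,d\tilde\sigma$ and $\Ex\,\tilde\sigma(\Sigma)$ tend to $\theta(P)$. We treat the first. The second is obtained by replacing the determinants by $1$.

For $v\in T_xP\setminus\{0\}$, let $Q_v$ be the restriction of $D^2F$ to the orthogonal complement of $v$ in $T_xP$. The function $v\mapsto|v|\det Q_v$ is homogeneous of degree one and uniformly Lipschitz. We extend it by $0$ at $v=0$. Therefore
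\[
|u\det Q-u_0\det Q_{x^T}|\le C\sqrt\eps .
\]
By \eqref{klein}, the contribution of this error to \eqref{coarea} is at most
\[
C\int_{\A_t}w^{-k}\frac{\sqrt\eps}{q}\,d\mu\le C\int_{\A_t}w^{-k}\big(\sqrt\varrho+|\nabla^\perp r|\big)d\mu ,
\]
and this tends to $0$ by \eqref{annulus}.

By the Cauchy--Binet formula,
\[
\det Q_{x^T}=\sum_{|I|=k}p_I\prod_{i\in I}(1-W_i),
\]
where the numbers $p_I\ge0$ are not random and have sum $1$. The $W_i$ are exchangeable, and $\chi$ is symmetric in them. Hence
\[
\Ex[\chi\det Q_{x^T}]=\Ex\Big[\chi\prod_{i\le k}(1-W_i)\Big]=:\Ex'[\chi].
\]
The weight $\prod_{i\le k}(1-W_i)$ is positive and has mean $1$. So $\Ex'$ is the expectation for a probability law of $S$ on $[-\frac12,\frac12]$, and this law does not depend on $x$. Using the coarea formula again, now for $\varrho$, we obtain
\[
\Ex\int_\Sigma\det Q\,d\tilde\sigma=\Ex'\int_1^2\tilde\sigma\big(\{\varrho=2\eps(s+S)\}\big)\,ds+o(1),
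\]
where $S$ is now a random number independent of $x$.

The level sets on the right are the sets $\partial D_\rho$, with $\rho\in[t-1,t]$ and $|ds|\le5|d\rho|$. We have $\tilde\sigma(\partial D_\rho)=\tanh^k\!\rho\cdot w(\rho)^{-k}\Vol(\partial D_\rho)$. Moreover,
\[
\int_{t-1}^t\big|w(\rho)^{-k}\Vol(\partial D_\rho)-\theta(D_\rho)\big|\,d\rho\le\int_{\A_t}w^{-k}|\nabla^\perp r|^2d\mu\longrightarrow0 .
\]
Since $\theta(D_\rho)\to\theta(P)$, property (d) follows. This completes the proofs of Proposition \ref{random} and Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{model}}\label{proofmodel}

The function $r$ is proper and has no critical points outside a compact set. So $\partial D_t$ has exactly $\E(P)<\infty$ components for large $t$. Regard $\partial D_t$ as a submanifold of the sphere of radius $w=w(t)$ in $\R^n$, as in \eqref{slice}.

To prove (1), we use a Ricci estimate of the type found in \cite{SX2}. In \eqref{ric} we have $|H|^2=w^{-2}+|H'|^2$, where $H'$ is the part of $H$ tangent to the sphere, and $A^\circ$ is tangent to the sphere. Minimizing over $H'$, we get in any orthonormal frame
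\[
\Ric(e_1,e_1)\ge\frac{k-1}{w^2}-\frac{k^2}{4(k-1)}|A^\circ_{11}|^2-\sum_{j>1}|A^\circ_{1j}|^2\ge\frac{k-1}{w^2}-\frac k4|A^\circ|^2 .
\]
The last step uses $|A^\circ|^2\ge\frac k{k-1}|A^\circ_{11}|^2+2\sum_{j>1}|A^\circ_{1j}|^2$. By \eqref{slice}, $w|A^\circ|\le\beta+o(1)$. Bishop's theorem, applied to each component, gives (1).

By Proposition \ref{morse} and \eqref{slice},
\[
\mathcal G(t)^{2/k}\le\E(P)^{2/k}+C_k\Big(\frac1{V_0}\int_{\partial D_t}\frac{\|B^\circ\|^k}{|\nabla r|^k}\Big)^{2/k}.
\]
The coarea formula gives $\liminf_{t\to\infty}\int_{\partial D_t}\|B^\circ\|^k/|\nabla r|\le\tau^\circ$, and (2) follows. Assertion (3) follows from Lemma \ref{mono}, since $\theta(D_t)\le V_0\mathcal G(t)$.

For the last assertion we argue as in \cite{KS,GP}. Fix $c'\in(c,1)$. By \eqref{hess}, every critical point of $r$ outside a large extrinsic ball is a non-degenerate local minimum. Such a point would create a component of the sublevel sets which never merges with the others. This is impossible because $P$ is connected. Along the flow of $\nabla r/|\nabla r|^2$, formula \eqref{hess} gives
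\[
\frac d{dt}\big(w^2|\nabla^\perp r|^2\big)=-2w^2\langle B(\nu,\nu),\nabla^\perp r\rangle .
\]
Hence $\frac d{dt}(w|\nabla^\perp r|)\le w\|B\|\le c'w'$ almost everywhere, for large $t$. Since $w\to\infty$, we get $\limsup|\nabla^\perp r|\le c'$. Now let $c'\to c$. \qed

\section{Proof of Theorems \ref{hyp} and \ref{euc} and of the corollaries}\label{proofcors}

\subsection{Proof of Theorems \ref{hyp} and \ref{euc}}
Theorem \ref{main} gives properness and $\Theta(P)\le\E(P)$. In $\R^n$, every proper minimal immersion satisfies $\E(P)\le\Theta(P)$ by \cite{Ch}, so equality holds.

Suppose that $\E(P)=1$, and choose $o=\varphi(x_0)$. By \eqref{thetaineq}, $\theta(P)\le V_0$. But $\theta$ has an atom of mass $V_0$ at $x_0$, so $\nabla^\perp r\equiv0$. Near $x_0$, the submanifold is therefore a smooth cone with vertex $o$, and so it is totally geodesic there. By analyticity it is totally geodesic everywhere. The last sentence of Theorem \ref{hyp} follows from Proposition \ref{sharp}(1).

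\subsection{Proof of Corollaries \ref{cormodel}, \ref{corpoint} and \ref{cor3}}
Corollary \ref{cormodel} is the case $\beta=0$ of Theorem \ref{model}.

A complete immersion in $\Hp^n$ with $\|B\|\to0$ at infinity is proper, by \cite{BC} or \cite[Theorem 3.1]{GP}. So Corollary \ref{corpoint} follows from Corollary \ref{cormodel}.

Corollary \ref{cor3} follows from Theorem \ref{model}(2) and (3), with $a=1$, $V_0=4\pi$ and $C_2=\frac12$. In hyperbolic space, finite total curvature implies $\|B\|\to0$ \cite{Ol}. Then $c=0$, and so $a=1$.

\subsection{Proof of Proposition \ref{sharp}}
(1) We use the following known result \cite{An1,HL,Lin,To}; see also \cite[Appendix 1]{LMMV}. In the half-space model of $\Hp^{m+1}$, over every smooth bounded strictly convex domain of $\R^m$ there is a complete minimal graph. Its closure is a $C^2$ hypersurface which meets the ideal boundary orthogonally along the boundary $\Gamma$ of the domain.

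Pass to the Poincar\'e ball, with conformal factor $\phi=2/(1-|x|^2)$, so that $\sinh r=\phi|x|$. Let $N$ be the Euclidean unit normal of the graph, and let $\tilde B$ be its scalar Euclidean second fundamental form. Minimality says that the Euclidean mean curvature is $\phi\langle x,N\rangle$, and it gives $\|B\|=|\tilde B^\circ|/\phi$.

On $\Gamma$ we have $\langle x,N\rangle=0$, and the conormal is $\nu=x$. Differentiating along $\Gamma$ gives $\tilde B(\nu,X)=0$ for $X\in T\Gamma$. Differentiating along $\nu$ shows that the mean curvature on $\Gamma$ is $\tilde B(\nu,\nu)$. Hence $|\tilde B^\circ|=|A^\circ_\Gamma|$ on $\Gamma$, where $A_\Gamma$ is the second fundamental form of $\Gamma\subset S^m$. It follows that $|\nabla r|\to1$, that $\mathcal G(t)\to\Vol(\Gamma)/V_0$, and that
\[
\Theta\ge\frac{\Vol(\Gamma)}{V_0},\qquad\tau=\int_\Gamma|A_\Gamma^\circ|^k,\qquad\limsup_{r\to\infty}\,\sinh r\,\|B\|=\max_\Gamma|A^\circ_\Gamma| .
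\]
Also $\int\|B\|^pd\mu<\infty$ for $p>k$.

Now let $\Gamma$ be the normal graph of $\eps f$ over the equator $S^k\subset S^m$, where $f\ne0$ is a spherical harmonic of degree two. For small $\eps$, its stereographic image is strictly convex. We have $|A^\circ_\Gamma|=O(\eps)$ and
\[
\Vol(\Gamma)=V_0+\frac{\eps^2}2\int_{S^k}\big(|\nabla f|^2-kf^2\big)+O(\eps^3)=V_0+\frac{k+2}2\,\eps^2\int_{S^k}f^2+O(\eps^3).
\]
This proves (1).

(2) and (3). Let $\Gamma^k$ be a closed connected manifold minimally immersed in $S^{n-2}$. Let $(\rho(s),z(s))$ be the profile curve of the $m$-dimensional catenoid. The immersion $(s,x)\mapsto(\rho(s)x,z(s))$ of $\R\times\Gamma$ in $\R^n$ is minimal, because $\Delta_\Gamma x=-kx$ reduces the equation to that of the catenoid. It has two ends, $|\nabla r|\to1$, and $\|B\|^2=\rho^{-2}|A_\Gamma|^2+O(\rho^{-2m})$. Hence
\[
\Theta=\frac{2\Vol(\Gamma)}{V_0},\qquad\tau=2\int_\Gamma|A_\Gamma|^k .
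\]
For (2), take for $\Gamma$ the cyclic covers of the minimal Clifford hypersurface $S^1\times S^{k-1}\subset S^{k+1}$ along its circle factor. This gives $b_1=1$ when $k\ge3$. When $k=2$ it gives $b_1=2$. In that case take instead the analogous covers, of odd degree, of a minimal Klein bottle immersed in $S^3$ (Lawson \cite{La}), for which $b_1=1$.

For (3), take the Veronese immersion $S^2\to S^4$. The Gauss--Bonnet theorem gives $\Vol(\Gamma)=4\pi+\frac12\int_\Gamma|A_\Gamma|^2$, that is, $\Theta=2+\tau/(8\pi)$.

(4) Enneper's surface is simply connected, has one end and has $\Theta=3$. In its standard parameter $\zeta\in\mathbb C$, the measure $\|B\|\,d\mu$ is a constant multiple of Lebesgue measure, and $r$ grows like $|\zeta|^3$. So $\int_{D_t}\|B\|\,d\mu=O(t^{2/3})$, and $\tau=0$. \qed

\begin{thebibliography}{99}

\bibitem{An1} M. T. Anderson, \emph{Complete minimal varieties in hyperbolic space}, Invent. Math. 69 (1982), 477--494.

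\bibitem{An2} M. T. Anderson, \emph{The compactification of a minimal submanifold in Euclidean space by the Gauss map}, IHES preprint, 1984.

\bibitem{AX} G. Antonelli and K. Xu, \emph{New spectral Bishop--Gromov and Bonnet--Myers theorems and applications to isoperimetry}, preprint, 2024.

\bibitem{BC} G. P. Bessa and M. S. Costa, \emph{On submanifolds with tamed second fundamental form}, Glasg. Math. J. 51 (2009), 669--680.

\bibitem{BGP} G. P. Bessa, V. Gimeno and V. Palmer, \emph{Asymptotically extrinsic tamed submanifolds}, arXiv:1512.08667.

\bibitem{Ch} Q. Chen, \emph{On the volume growth and the topology of complete minimal submanifolds of a Euclidean space}, J. Math. Sci. Univ. Tokyo 2 (1995), 657--669.

\bibitem{CC} Q. Chen and Y. Cheng, \emph{Chern--Osserman inequality for minimal surfaces in $\Hp^n$}, Proc. Amer. Math. Soc. 128 (2000), 2445--2450.

\bibitem{CL} S.-S. Chern and R. K. Lashof, \emph{On the total curvature of immersed manifolds}, Amer. J. Math. 79 (1957), 306--318.

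\bibitem{CLe} L.-F. Cheung and P.-F. Leung, \emph{An application of Moser iteration to complete minimal submanifolds in a sphere}, J. Aust. Math. Soc. 76 (2004), 151--165.

\bibitem{EWW} T. Ekholm, B. White and D. Wienholtz, \emph{Embeddedness of minimal surfaces with total boundary curvature at most $4\pi$}, Ann. of Math. 155 (2002), 209--234.

\bibitem{GP} V. Gimeno and V. Palmer, \emph{Volume growth, number of ends and the topology of a complete submanifold}, arXiv:1112.4042.

\bibitem{HL} R. Hardt and F.-H. Lin, \emph{Regularity at infinity for area-minimizing hypersurfaces in hyperbolic space}, Invent. Math. 88 (1987), 217--224.

\bibitem{Hu} A. Huber, \emph{On subharmonic functions and differential geometry in the large}, Comment. Math. Helv. 32 (1957), 13--72.

\bibitem{KS} A. Kasue and K. Sugahara, \emph{Gap theorems for certain submanifolds of Euclidean spaces and hyperbolic space forms}, Osaka J. Math. 24 (1987), 679--704.

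\bibitem{La} H. B. Lawson, \emph{Complete minimal surfaces in $S^3$}, Ann. of Math. 92 (1970), 335--374.

\bibitem{LMMV} B. P. Lima, L. Mari, J. F. Montenegro and F. B. Vieira, \emph{Density and spectrum of minimal submanifolds in space forms}, Math. Ann. 366 (2016); arXiv:1407.5280.

\bibitem{Lin} F.-H. Lin, \emph{On the Dirichlet problem for minimal graphs in hyperbolic space}, Invent. Math. 96 (1989), 593--612.

\bibitem{MS} J. H. Michael and L. M. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. 26 (1973), 361--379.

\bibitem{Ol} G. de Oliveira Filho, \emph{Compactification of minimal submanifolds of hyperbolic space}, Comm. Anal. Geom. 1 (1993), 1--29.

\bibitem{OV} C.-R. Onti and T. Vlachos, \emph{Topological obstructions for submanifolds in low codimension}, arXiv:1701.05025.

\bibitem{Pa} F. Pacard, \emph{Higher dimensional Scherk's hypersurfaces}, arXiv:math/0109131.

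\bibitem{SY} Y. Shen and R. Ye, \emph{On the geometry and topology of manifolds of positive bi-Ricci curvature}, preprint, 1997.

\bibitem{SX1} K. Shiohama and H. Xu, \emph{Lower bound for $L^{n/2}$ curvature norm and its application}, J. Geom. Anal. 7 (1997), 377--386.

\bibitem{SX2} K. Shiohama and H. Xu, \emph{The topological sphere theorem for complete submanifolds}, Compositio Math. 107 (1997), 221--232.

\bibitem{To} Y. Tonegawa, \emph{Existence and regularity of constant mean curvature hypersurfaces in hyperbolic space}, Math. Z. 221 (1996), 591--615.

\bibitem{Zh} J. Zhou, \emph{Sharp signature-weighted total-curvature bounds for complete minimal submanifolds}, arXiv:2611.30857.

\end{thebibliography}

\end{document}
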